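# Liquid films in the diffuse-interface model: one equation for all density ratios, and a proof of the thin-film limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A thin liquid film, lying on a substrate of fixed temperature under an unbounded layer of saturated vapor, is examined using the compressible, non-isothermal diffuse-interface model. Three asymptotic equations have been proposed for this problem, each for its own range of the vapor-to-liquid density ratio $\rho_v/\rho_l$. Here, they are replaced with a single equation, which is also extended to films under a mixture of gases. For any fixed $\rho_v/\rho_l$, the reduction is proved. If a two-dimensional precursor film is given a long-wave perturbation of arbitrary fixed amplitude, the full equations have a global smooth solution, and its interface follows the asymptotic one for all time, with an error bounded by a power of the contact angle. The theorem shows that the earlier equation for $\rho_v\sim\rho_l$ is incorrect at leading order, by a factor that diverges at the critical point. It is also proved that the new equation admits no steady ridges or drops, which settles a conjecture about the intermediate regime.

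## I. Introduction

The diffuse-interface model (DIM) treats a liquid and its vapor as one compressible fluid, with capillarity produced by density gradients [1]. It therefore predicts the disjoining pressure and the evaporation law, which sharp-interface theories have to prescribe.

Pismen and Pomeau [2] reduced the isothermal DIM to a lubrication equation, calculated the disjoining potential, and added a term describing phase change. Benilov [3] allowed the temperature to vary and obtained three equations. With $\varepsilon$ denoting the slope of the interface, they apply to $\rho_v/\rho_l\sim1$, $\rho_v/\rho_l\sim\varepsilon^{4/3}$, and $\rho_v/\rho_l\to0$.

The DIM has since been applied to floating drops [4], non-isothermal evaporation of flat layers [5], and mixtures [6]. Integral formulas for the resistance of a diffuse interface to heat and mass transfer are known from non-equilibrium thermodynamics [7]. There are also sharp-interface film models that combine viscous flow with an assumed kinetic law and with heat conduction [8,9] or vapor diffusion [10]. On the mathematical side, Kotschote [11] established local solvability of the DIM and global solvability near equilibria.

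Several gaps remain. None of the three equations of Ref. 3 covers all density ratios, and that paper leaves open both the extension to air and the existence of steady ridges in the intermediate regime. Moreover, no thin-film reduction of the DIM appears to have been proved. This matters in practice, since a formal expansion depends on the conditions one chooses to impose above the film.

The present paper obtains the following results.

1. A single equation, (4.7), is derived for all density ratios. Its counterpart for mixtures is (6.4). These derivations are asymptotic, in the same sense as those of Refs. 2 and 3.
2. For a fixed density ratio, convergence of the full DIM to the thin-film limit is proved, uniformly in time (Theorem 1). The limit differs from the one in Ref. 3.
3. Steady ridges and drops are ruled out (Theorem 2).

Section II formulates the problem, and Sec. III reviews static films. The unified equation is derived in Sec. IV, and the convergence theorem is proved in Sec. V. Three-dimensional films and mixtures are considered in Sec. VI.

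## II. Formulation

Consider a van der Waals fluid with constants $a$ and $b$, specific gas constant $R_g$, Korteweg parameter $K$, and viscosity scale $\mu_0$. Measure length, time, density, and temperature in units of $(K/a)^{1/2}$, $\mu_0b^2/a$, $1/b$, and $a/(R_gb)$. The density $\rho$, velocity $\mathbf v=(u,w)$, and temperature $T$ then satisfy

$$\rho_t+\nabla\cdot(\rho\mathbf v)=0,\tag{2.1}$$

$$\alpha\rho\frac{D\mathbf v}{Dt}+\nabla p-\rho\nabla\nabla^2\rho=\nabla\cdot\boldsymbol\Pi,\tag{2.2}$$

$$\rho T\frac{Ds}{Dt}=\boldsymbol\Pi:\nabla\mathbf v+\nabla\cdot(\kappa\nabla T),\tag{2.3}$$

where

$$p=T\lambda-\rho^2,\qquad s=c_V\ln T-\ln\lambda,\qquad \lambda(\rho)=\frac{\rho}{1-\rho},$$

$$\boldsymbol\Pi=\mu_s\left[\nabla\mathbf v+(\nabla\mathbf v)^T\right]+\left(\mu_b-\tfrac23\mu_s\right)(\nabla\cdot\mathbf v)\,\mathbf I.$$

The Reynolds number $\alpha$ and heat capacity $c_V$ are positive constants. The coefficients $\mu_s>0$, $\mu_b\ge0$, and $\kappa>0$ are arbitrary smooth functions of $(\rho,T)$, and $\mu=\mu_b+\frac43\mu_s$. The present $\kappa$ is the nondimensional conductivity of Ref. 3 divided by $\beta\tau$, in the notation of that paper.

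The fluid occupies the half-plane $z>0$. The substrate has a subcritical temperature, $0<\tau<8/27$, at which the saturated densities are $\rho_v$ and $\rho_l$. The boundary conditions are

$$\mathbf v=\mathbf 0,\qquad T=\tau,\qquad \rho=\rho_0\equiv\rho_l-\varepsilon\qquad\text{at }z=0,\tag{2.4}$$

where $0<\varepsilon\ll1$ is proportional to the contact angle.

Introduce

$$\theta=T-\tau,\qquad S(\rho)=\ln\frac{\lambda(\rho)}{\lambda(\rho_v)},$$

$$\omega(\rho)=\tau\left[\rho S-\frac{\rho-\rho_v}{1-\rho_v}\right]-(\rho-\rho_v)^2,\qquad M=\omega'(\rho)-\nabla^2\rho.$$

Physically, $S$ is the entropy deficit relative to the vapor, and $M$ is the excess chemical potential at temperature $\tau$. Note that $\rho^2S'=\lambda$. Equations (2.2)–(2.3) become

$$\alpha\rho\frac{D\mathbf v}{Dt}+\rho\nabla M+\nabla(\lambda\theta)=\nabla\cdot\boldsymbol\Pi,\tag{2.5}$$

$$c_V\rho\frac{D\theta}{Dt}+T\lambda\nabla\cdot\mathbf v=\boldsymbol\Pi:\nabla\mathbf v+\nabla\cdot(\kappa\nabla\theta).\tag{2.6}$$

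## III. Static films

### A. Flat interfaces

By the Maxwell construction, $\omega$ is positive except for double zeros at $\rho_v$ and $\rho_l$. Hence $2\omega=g^2$, where $g(\rho)$ is smooth, positive between the zeros, and negative outside them. Let

$$k=-g'(\rho_l)>0,\qquad k_v=g'(\rho_v)>0,\qquad\sigma=\int_{\rho_v}^{\rho_l}g\,d\rho.$$

A free interface has surface tension $\sigma$, and its profile $\bar\rho(\xi)$ satisfies

$$\bar\rho'=-g(\bar\rho),\qquad\bar\rho(0)=\rho_*\equiv\tfrac12(\rho_l+\rho_v).\tag{3.1}$$

Define $h_{pf}$ by $\bar\rho(-h_{pf})=\rho_0$, so that

$$h_{pf}=\Lambda/k+O(1),\qquad\Lambda=\ln(1/\varepsilon).$$

The *precursor film*, $\rho=\bar\rho(z-h_{pf})$, $\mathbf v=\mathbf0$, $T=\tau$, is an exact steady solution.

### B. Slightly curved interfaces

For a general film, define the thickness $h$ by $\rho(x,h,t)=\rho_*$, and put

$$\xi=z-h,\qquad\delta=\rho-\bar\rho(\xi),\qquad r=\rho_z+g(\rho),\qquad E=e^{-k(h-h_{pf})}.$$

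The use of $r$ is Bogomol'nyi's completion of the square [12]. Direct differentiation gives

$$M=g'(\rho)\,r-r_z-\rho_{xx}\tag{3.2}$$

and, for any height $Z$,

$$\int_0^Z\rho_zM\,dz=\Big[\omega-\tfrac12\rho_z^2+\tfrac12\rho_x^2\Big]_{z=Z}-\Big[r\big(g-\tfrac12r\big)\Big]_{z=0}-\partial_x\!\int_0^Z\rho_x\rho_z\,dz.\tag{3.3}$$

For bounded $h-h_{pf}$, Eq. (3.1) implies

$$\delta|_{z=0}=-\varepsilon(1-E)+O\big(\varepsilon^2|h-h_{pf}|\big).\tag{3.4}$$

In a nearly static film, $\delta$ decays away from the wall as $e^{-kz}$, so $r|_{z=0}\approx2k\varepsilon(1-E)$. If $Z$ lies in the vapor, the right-hand side of (3.3) then reduces to

$$P=\sigma h_{xx}-W'(h),\qquad W(h)=k\varepsilon^2(1-E)^2.\tag{3.5}$$

Here, $-P$ is the excess pressure in the liquid, and $W$ is the potential found in Ref. 2.

## IV. Evolving interfaces: arbitrary $\rho_v/\rho_l$

### A. An exact identity

Following Ref. 3, multiply the vertical component of (2.5) by $1-\rho_0/\rho$ and integrate over $0<z<Z$. Integration by parts, with all boundary terms retained, yields

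$$\begin{aligned}\int_0^Z\rho_zM\,dz-\rho_0\int_0^Z\Big(\frac{\rho_z}{\rho^2}\Pi_{zz}+S\theta_z\Big)dz={}&\Big[\Big(1-\frac{\rho_0}{\rho}\Big)\Sigma-\rho_0S\theta\Big]_{z=Z}\\&-\int_0^Z\Big(1-\frac{\rho_0}{\rho}\Big)\Big(\partial_x\Pi_{xz}-\alpha\rho\frac{Dw}{Dt}\Big)dz,\end{aligned}\tag{4.1}$$

where

$$\Sigma=\rho M+\lambda\theta-\Pi_{zz}.$$

In the vapor, $\Sigma$ is the excess normal stress.

### B. The asymptotic equation

This subsection is formal. Let the horizontal scale be $\ell\sim h/\varepsilon$, and ignore logarithmic factors when comparing orders. Assume that $\rho\approx\bar\rho(\xi)$, that inertia and heat capacity are negligible in the film, and that inertia does not dominate viscosity in the vapor. No relation between $\rho_v$ and $\varepsilon$ is imposed.

Define the liquid fraction $f$, the horizontal flux $J$, and the condensation rate $V$ by

$$f=\frac{\bar\rho-\rho_v}{\rho_l-\rho_v},\qquad J=\int_0^\infty fu\,dz,\qquad V=h_t+J_x.$$

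By (2.1), the mass flux across a line of constant $\xi$ is

$$\bar\rho\,(w-h_t-uh_x)=-\rho_lV-\partial_x\Big[\rho_v\int_{-h}^{\xi}(1-f)u\,d\xi'-\rho_l\int_\xi^\infty fu\,d\xi'\Big].\tag{4.2}$$

In the interface, the bracket is $O(\bar\rho u)$. Omit it for the moment. Then (4.2) and (2.6) give

$$w_z=V\rho_l\frac{\bar\rho'}{\bar\rho^2}\quad\text{(in the interface)},\qquad\kappa\theta_z=\tau\rho_lVS(\bar\rho).\tag{4.3}$$

The heat flux into the vapor has been neglected, since it is $O(h/\ell)$ relative to that through the film. Substitution of (4.3) into (4.1), with $\Sigma=0$, yields $P=R(h)V$, where

$$R(h)=\rho_l^2\int_{-h}^\infty\left[\frac{\mu\,\bar\rho'^{\,2}}{\bar\rho^4}+\frac{\tau S^2(\bar\rho)}{\kappa}\right]d\xi\tag{4.4}$$

and the transport coefficients are evaluated at $(\bar\rho,\tau)$.

To see that $\Sigma$ is negligible, let $\mu_v$ be the viscosity of the vapor. The vapor moves with speed $O(V/\rho_v)$ on the scale $\ell$, so $\Sigma$ contributes $O(\mu_vV/\rho_v^2\ell)$ to (4.1). This is small compared with $RV$, because $R\gtrsim\mu_v/\rho_v^2$.

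To find $J$, divide the vertical momentum balance by $\bar\rho$ and integrate downward from the vapor:

$$\bar\rho M+\lambda\theta-\mu w_z=-\bar\rho\int_\xi^\infty\frac{\bar\rho'}{\bar\rho^2}(\mu w_z-\lambda\theta)\,d\xi'\equiv-f_*P.\tag{4.5}$$

The integrand has one sign, and its total integral is $RV/\rho_l$. Thus $f_*$ equals $\bar\rho/\rho_l$ times the fraction of that integral lying above $\xi$. Like $f$, it is 1 in the liquid and 0 in the vapor.

Replace $f_*$ with $f$, and neglect the tangential gradient of the interfacial stress $\mu w_z$. The momentum balance along lines of constant density becomes $(\mu_su_z)_z=-fP_x$. With no slip at the wall and no shear above the film, one obtains $J=QP_x$, where

$$Q(h)=\int_{-h}^\infty\Big(\int_\xi^\infty f\,d\xi'\Big)^2\frac{d\xi}{\mu_s}.\tag{4.6}$$

The evolution equation is, therefore,

$$\boxed{\;h_t+\big[Q(h)P_x\big]_x=\frac{P}{R(h)},\qquad P=\sigma h_{xx}-W'(h).\;}\tag{4.7}$$

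It remains to check the three simplifications made above: those concerning the bracket in (4.2), the function $f_*$, and the stress $\mu w_z$. By the Cauchy–Schwarz inequality, the integral of $\mu w_z$ across the interface is $O(R^{-1/2}P)$. All three simplifications act only in the interfacial layer, so each changes $h_t$ by at most a fraction $O(1/h)$ of the term $(QP_x)_x$. The ratio of this term to $P/R$ is $\varepsilon^2hR$. There are three cases.

* If $hR\le\varepsilon^{-1}$, the whole term is an $O(\varepsilon)$ correction.
* If $h\ge\varepsilon^{-1/4}$, the fraction $1/h$ is small.
* Otherwise, $R\ge\varepsilon^{-3/4}\gg h$. The region $\bar\rho\sim1$ contributes only $O(h)$ to $R$, so nearly all of the resistance lies where $\bar\rho\ll1$. The bracket in (4.2) is small there, $f_*\approx\bar\rho/\rho_l\approx f$ throughout, and $R^{-1/2}\ll1$.

The omitted terms are thus small for every density ratio.

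### C. Discussion

(1) The function $R$ is the film's resistance to phase change. Its viscous part appears in Refs. 3–5, and its thermal part has the form of the integral relations of Ref. 7. For large $h$,

$$R=A+Bh+O(e^{-kh}),\qquad B=\frac{\tau\rho_l^2S_l^2}{\kappa(\rho_l,\tau)},\tag{4.8}$$

where $A$ is a constant, $S_l=S(\rho_l)$, and $\tau S_l$ is the latent heat.

(2) The regime is selected by $\varepsilon^2hR$. If this number is small, (4.7) reduces to a second-order equation, examined in Sec. V. If it is large, the right-hand side drops out, which for $\rho_v\to0$ gives the non-volatile equation of Refs. 2 and 3. If $\rho_v\ll1$ and $R$ is dominated by its viscous part, one recovers the intermediate equation of Ref. 3.

(3) Since $R$ grows with $h$, horizontal flow matters for $h\gtrsim1/\varepsilon$ even when $\rho_v\sim\rho_l$. None of the equations of Ref. 3 covers this case. Equation (4.7) then has the structure of the sharp-interface models [8,9], with the kinetic coefficient supplied by (4.4).

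## V. The regime $\rho_v\sim\rho_l$: proof of convergence

### A. The result

Fix $\tau$ and all material properties. Let $\eta$ be any smooth function of compact support, not necessarily small. Let $\zeta(z)$ be a smooth function equal to 0 for $z\le1$ and to 1 for $z\ge2$. Consider the initial condition

$$\rho=\bar\rho\big(z-h_{pf}-\zeta(z)\eta(\varepsilon x)\big),\qquad\mathbf v=\mathbf0,\qquad T=\tau.\tag{5.1}$$

Here $\varepsilon^2hR\ll1$, so the predicted thickness $H(x,t)$ satisfies

$$R(H)H_t=\sigma H_{xx}-W'(H),\qquad H(x,0)=h_{pf}+\eta(\varepsilon x).\tag{5.2}$$

**Theorem 1.** *For all sufficiently small $\varepsilon$, problem (2.1)–(2.4), (5.1) has a smooth solution for all $t\ge0$. Its level set $\rho=\rho_*$ is a graph $z=h(x,t)$, and*

$$\sup_{x\in\mathbb R,\;t\ge0}|h(x,t)-H(x,t)|\le C\varepsilon^{1/17},$$

*where $C$ is independent of $\varepsilon$.*

The exponent is not claimed to be sharp. The proof uses the dissipation of free energy to estimate every term of the exact identity (4.1). This shows that $h$ nearly satisfies (5.2), after which the stability of (5.2) gives the result.

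### B. Preliminary estimates

Below, $c$ and $C$ are positive constants independent of $\varepsilon$ and $t$. The notation $X\preceq\varepsilon^a$ means that $X\le C_\gamma\varepsilon^{a-\gamma}$ for every $\gamma>0$. In particular, $\Lambda\preceq1$. Put

$$t_*=\Lambda/\varepsilon^2,\qquad Z=\Lambda^2,$$

and let $\mathcal S$ be the strip $0<z<Z$.

For bounded $h-h_{pf}$, (4.8) gives $c\Lambda\le R\le C\Lambda$. Comparison with $x$-independent solutions of (5.2), and the energy identity for that equation, show that

$$|H-h_{pf}|\le Ce^{-ct/t_*},\qquad\int H_x^2\,dx+\int_0^\infty\!\!\int H_t^2\,dx\,dt\le C\varepsilon.\tag{5.3}$$

Fix a small $d>0$. Let $[0,t_1)$ be the largest interval on which the smooth solution exists and

$$\|(\mathbf v,\theta,r,\rho_x)\|_{C^3}\le d,\qquad|h-H|\le d,\tag{5.4}$$

where the $C^3$ norm is spatial. Appendix A shows that $t_1\ge c$, that the first inequality makes $h$ well defined, and that the solution can be continued while (5.4) holds. It suffices to improve both inequalities.

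Let $I\subset[0,t_1)$ be any interval of length at most $t_*$. Denote by $\|\cdot\|$ the $L^2$ norm over space and $t\in I$. The subscripts $\mathcal S$ and $z$ restrict it to the strip and to the line at height $z$, respectively. Let $[\![F]\!]$ be the supremum over $t$ of the sum of the spatial $L^2$ and $L^\infty$ norms of $F$, so that $\|F\|\le t_*^{1/2}[\![F]\!]$.

Appendices A and B establish that

$$[\![\mathbf v]\!],\ [\![\theta]\!],\ [\![r]\!],\ [\![\rho_x]\!],\ [\![M]\!],\ [\![\delta]\!],\ [\![\delta_z]\!],\ [\![h_x]\!],\ [\![h_{xx}]\!]\ \preceq\ \varepsilon^{1/2},\tag{5.5}$$

$$\|\nabla\mathbf v\|,\ \|\nabla\theta\|,\ \|\rho_t\|,\ \|\mathbf v\|_{\mathcal S},\ \|\theta\|_{\mathcal S},\ \|h_t\|\ \preceq\ \varepsilon^{1/2},\tag{5.6}$$

$$\sup_z\|M\|_z,\quad\|r-2k\varepsilon(1-E)\|_0,\quad\|\delta\|_Z,\quad\|\nabla\delta\|_Z\ \preceq\ 1.\tag{5.7}$$

The first five bounds in each of (5.5) and (5.6) also hold for all spatial derivatives, and hence for traces on horizontal lines.

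### C. The residual of the asymptotic equation

Let $\chi=\operatorname{sech}[\nu\varepsilon(x-x_0)]$, where $\nu$ is a small constant and $x_0$ is arbitrary. Call a function $\varphi(x,z,t)$ on the strip *slow* if

$$|\varphi|/\chi\preceq1,\qquad\|\varphi_x\|_{\mathcal S}\preceq\varepsilon^{-1/2},\qquad\|\varphi_t\|_{\mathcal S}\preceq\varepsilon^{1/2}.$$

Such a function has $\|\varphi\|_{\mathcal S}\preceq\varepsilon^{-3/2}$. Write $F\simeq0$ if

$$\Big|\int_I\!\iint_{\mathcal S}\varphi F\,dx\,dz\,dt\Big|\preceq\varepsilon^{-1/2}\quad\text{for every slow }\varphi.$$

For comparison, the individual terms of (5.2) produce integrals of order $\varepsilon^{-1}$, up to logarithms.

By (5.5)–(5.6), a slow function remains slow when multiplied by a smooth function of $\rho$, $\rho_z$, and $\bar\rho(z-h)$. It also remains slow when integrated in $z$. Both operations may therefore be applied to relations involving $\simeq$.

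Hölder's inequality and integration by parts show that $F\simeq0$ in each of the following cases:

* (a) $\|F\|_{\mathcal S}\preceq\varepsilon$, which covers any product of a quantity from (5.5) and one from (5.6);
* (b) $F=G_x$, with $\|G\|_{\mathcal S}\preceq1$;
* (c) $F=G_t$, with $[\![G]\!]\preceq\varepsilon^{1/2}$;
* (d) $F$ is a product of two quantities whose $L^2$ norms are $\preceq1$.

The relations below will eventually be tested against functions of the special form

$$\varphi=\chi\psi(x,t),\qquad|\partial_x^j\psi|\preceq\varepsilon^j\ \ (j=0,1,2),\qquad\|\psi_t\|\preceq\varepsilon^{1/2}.\tag{5.8}$$

These are slow. Appendix C proves that

$$(\kappa\theta_z)_{z=Z}\simeq0,\qquad\Sigma|_{z=Z}\simeq0,\tag{5.9}$$

the second relation being asserted only for test functions (5.8). Note also that $\bar\rho(Z-h)-\rho_v$ is smaller than any power of $\varepsilon$.

*The velocity.* Equation (2.1) reads

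$$(\rho w)_z=h_t\bar\rho'-\delta_t-(\rho u)_x.$$

The last two terms are of types (c) and (b). Integrating from the wall and using (a), one obtains

$$\rho w\simeq h_t(\bar\rho-\rho_l),\qquad w_z=\frac{(\rho w)_z-\rho_zw}{\rho}\simeq h_t\rho_l\frac{\bar\rho'}{\bar\rho^2}.\tag{5.10}$$

Since $u_x\simeq0$ by (b), it follows that $\Pi_{zz}\simeq\mu w_z$. By (a), the transport coefficients here and below may be evaluated at $(\bar\rho,\tau)$.

*The temperature.* In (2.6), $\theta_t$ is of type (c), while $u_x$ and $(\kappa\theta_x)_x$ are of type (b). The terms $\mathbf v\cdot\nabla\theta$, $\theta\nabla\cdot\mathbf v$, and $\boldsymbol\Pi:\nabla\mathbf v$ are of type (a). Hence

$$(\kappa\theta_z)_z\simeq\tau\lambda w_z\simeq\tau\rho_lh_t\,\partial_zS(\bar\rho).$$

Integration from $z$ to $Z$, together with (5.9), gives

$$\kappa\theta_z\simeq\tau\rho_lh_tS(\bar\rho).\tag{5.11}$$

Equations (5.10)–(5.11) imply

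$$\rho_0\int_0^Z\Big(\frac{\rho_z}{\rho^2}\Pi_{zz}+S\theta_z\Big)dz\simeq R(h)h_t.$$

*The capillary terms.* In (3.3), the term at $z=Z$ is of type (d), by (5.7). At the wall, $g=k\varepsilon+O(\varepsilon^2)$ and $r=2k\varepsilon(1-E)+r_1$, where $\|r_1\|\preceq1$. Thus

$$\Big[r\big(g-\tfrac12r\big)\Big]_{z=0}=2k^2\varepsilon^2E(1-E)+O\big(\varepsilon|r_1|+r_1^2+\varepsilon^3\big)\simeq W'(h).$$

For the last term of (3.3), put $\Gamma(\rho)=\int_{\rho_v}^\rho g\,d\rho$. Then

$$-\partial_x\int_0^Z\rho_x\rho_z\,dz=\partial_x^2\int_0^Z\Gamma(\rho)\,dz-\partial_x\int_0^Z\rho_xr\,dz.$$

The second term on the right is of type (b). For test functions (5.8), replacing $\rho$ with $\bar\rho$ in the first term costs at most $CZ^{1/2}\|\varphi_{xx}\|\,\|\delta\|\preceq1$. Finally,

$$\partial_x\int_0^Z\Gamma(\bar\rho)\,dz=\big[\sigma+O(\varepsilon^2)\big]h_x.$$

The left-hand side of (3.3) may therefore be replaced with $P$.

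*The right-hand side of (4.1).* The terms $\partial_x\Pi_{xz}$ and $w_t$ are of types (b) and (c), while $\mathbf v\cdot\nabla w$ and $(S\theta)_{z=Z}$ are of type (a). Since $\|\Sigma\|_Z\preceq1$, the coefficient of $\Sigma$ can be replaced with the constant $1-\rho_0/\rho_v$, by (d). Then (5.9) applies.

Collecting these results, one finds that, for all test functions (5.8),

$$\Big|\int_I\!\int\varphi\,\mathcal R\,dx\,dt\Big|\preceq\varepsilon^{-1/2},\qquad\mathcal R\equiv R(h)h_t-\sigma h_{xx}+W'(h).\tag{5.12}$$

### D. The error of the asymptotic solution

Put $\Delta=h-H$ and $Y=\int_H^hR(h')\,dh'$, so that $Y/\Delta$ lies between $c\Lambda$ and $C\Lambda$. By (5.3)–(5.4),

$$Y_t=\sigma\Delta_{xx}-\varepsilon^2(2k^3+b_1)\Delta+\mathcal R,\qquad|b_1|\le C\big(d+e^{-ct/t_*}\big).\tag{5.13}$$

Let $\psi$ be the decaying solution of

$$2k^3\psi-\sigma\varepsilon^{-2}\psi_{xx}=\chi Y.$$

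It satisfies (5.8), because $|Y|\preceq1$ and $\|Y_t\|\preceq\varepsilon^{1/2}$. Define

$$\mathcal N(t)=\int\chi Y\psi\,dx=\int\big(2k^3\psi^2+\sigma\varepsilon^{-2}\psi_x^2\big)dx\le C\int\chi^2Y^2dx.$$

Multiplying (5.13) by $\varphi=\chi\psi$ and integrating by parts, one obtains

$$\tfrac12\mathcal N'=-\varepsilon^2\!\int\chi^2Y\Delta\,dx+\int\big(2\sigma\chi_x\psi_x+\sigma\chi_{xx}\psi-\varepsilon^2b_1\chi\psi\big)\Delta\,dx+\int\varphi\mathcal R\,dx.$$

Since $|\chi_x|\le\nu\varepsilon\chi$ and $|\chi_{xx}|\le\nu^2\varepsilon^2\chi$, Young's inequality bounds the sum of the first two terms by

$$t_*^{-1}\big[-c+C(\nu+\sup|b_1|)^2\big]\mathcal N.$$

These constants do not depend on $\nu,d\le1$. If $\nu$ and $d$ are small enough,

$$\mathcal N'\le t_*^{-1}\big(-c+Ce^{-ct/t_*}\big)\mathcal N+2\int\varphi\mathcal R\,dx,\qquad\mathcal N(0)=0.$$

Apply an integrating factor, and divide $[0,t]$ into intervals of length $t_*$, counted backward from $t$. On the $n$th interval, the resulting kernel and its total variation are $O(e^{-cn})$. Integration by parts in time and (5.12) then give $\mathcal N\preceq\varepsilon^{-1/2}$, uniformly in $x_0$ and $t<t_1$.

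In the variable $X=\varepsilon x$, this means that $\|\chi Y\|_{H^{-1}}\preceq\varepsilon^{1/4}$. Estimates (5.3) and (5.5) give $\|\chi Y\|_{H^1}\preceq1$. Consequently,

$$|Y(x_0,t)|\le C\|\chi Y\|_{H^{-1}}^{1/4}\|\chi Y\|_{H^1}^{3/4}\preceq\varepsilon^{1/16},$$

and so $|h-H|\le C\varepsilon^{1/17}$. Together with (5.5), this improves both inequalities (5.4) for small $\varepsilon$. Hence $t_1=\infty$, and Theorem 1 is proved. ∎

### E. Discussion

(1) The equation in Sec. IV B of Ref. 3 has the form (5.2), but its resistance grows with $h$ at a different rate. In the present notation, that rate is

$$\tilde B=B\left(1-\frac{1-e^{-S_l}}{S_l}\right).\tag{5.14}$$

As $\varepsilon\to0$, $R/\Lambda\to B/k$. In the variables $X$ and $t'=t/t_*$, Theorem 1 thus shows that $h-h_{pf}$ tends to the solution $y$ of

$$\frac Bk\,y_{t'}=\sigma y_{XX}-2k^2\big(e^{-ky}-e^{-2ky}\big),\qquad y(X,0)=\eta(X).$$

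The earlier equation gives the same limit with $\tilde B$ in place of $B$. Its evolution is therefore too fast by the factor $B/\tilde B$. This factor exceeds 1 at every temperature and diverges at the critical point, where $S_l\to0$.

(2) The discrepancy comes from the condition $\rho\to\rho_v$, imposed in Ref. 3 above the film. Latent heat changes the temperature there by an $x$-dependent amount. A constant density would then imply a horizontal pressure gradient, which an unbounded vapor cannot sustain. The correct condition is (5.9). Indeed, substituting $\Sigma=\lambda(\rho_v)\theta$ into (4.1), instead of $\Sigma=0$, reproduces (5.14).

(3) The error in Theorem 1 is smaller than any power of $1/\Lambda$. It therefore resolves the constant $A$ and the dependence of $R$ on $h$, although both are $O(1/\Lambda)$ corrections.

## VI. Three-dimensional films

For films that vary in both horizontal directions, the derivation of Sec. IV gives

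$$h_t+\nabla\cdot(Q\nabla P)=P/R,\qquad P=\sigma\nabla^2h-W'(h).\tag{6.1}$$

### A. Are there steady ridges or drops?

Static drops cannot coexist with saturated vapor [13]. Equation (6.1), however, might conceivably have steady solutions with an internal flow, fed by condensation in one place and drained by evaporation in another. In Sec. V E of Ref. 3, the absence of ridges in the intermediate regime was conjectured.

**Theorem 2.** *In one or two horizontal dimensions, let $h$ be a smooth steady solution of (6.1) with $\inf h>0$ and with $h$, $P$, and their gradients bounded. Then $h\equiv h_{pf}$.*

*Proof.* Suppose that $F$ and $\nabla F$ are bounded and $\nabla\cdot(a_1\nabla F)=a_2F$, where $a_1>0$ is bounded and $\inf a_2>0$. Multiply by $Fe^{-2\nu|\mathbf x|}$, integrate by parts, and apply Young's inequality:

$$\int\big(a_2-\nu^2a_1\big)F^2e^{-2\nu|\mathbf x|}\,d\mathbf x\le0.$$

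For small $\nu$, this forces $F=0$.

Taking $F=P$, $a_1=Q$, and $a_2=1/R$ shows that $P=0$. Next, take $F=h-h_{pf}$, $a_1=\sigma$, and $a_2=W'(h)/(h-h_{pf})$. The last of these is a positive continuous function of $h$, so $h\equiv h_{pf}$. ∎

The first step does not use the form of $W$. It thus applies to the intermediate equation exactly as written in Ref. 3, and reduces it to the static equation, for which ridges were excluded there.

### B. Films under a mixture of gases

The following extension is formal. Consider the $N$-component DIM [6], with partial densities $\rho_i$, chemical potentials $G_i$, and Korteweg matrix $K_{ij}$. Let $\mathbf n=(\rho_1,\dots,\rho_N,\rho s)$. Let $\mathbf m$ consist of the departures of $G_i-\sum_jK_{ij}\nabla^2\rho_j$ and $T$ from their equilibrium values. Without inertia, and to first order in $\mathbf m$, the governing equations are

$$\mathbf n_t+\nabla\cdot(\mathbf n\mathbf v-\mathsf L\nabla\mathbf m)=0,\qquad\sum_in_i\nabla m_i=\nabla\cdot\boldsymbol\Pi.\tag{6.2}$$

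The transport matrix $\mathsf L$ is symmetric and positive semidefinite, with its kernel spanned by $\mathbf a=(1,\dots,1,0)$.

Assume that the contact angle is small, that dissolved gases equilibrate faster than the film evolves, and that none of them acts as a surfactant. Then $\mathbf n\approx\bar{\mathbf n}(z-h)$ and $Q\approx h^3/3\mu_s$. The excess pressure in the liquid is again $-P$, with $\sigma$ and $W$ taken from the statics of the mixture. Only the relation between $P$ and $V$ needs to be recalculated.

In the flow caused by phase change, the flux relative to the interface is independent of $z$. Write it as

$$\bar{\mathbf n}(w-V)-\mathsf L\mathbf m_z=-V\mathbf c.$$

Since the wall is impermeable, the first $N$ entries of $\mathbf c$ are the partial densities of the liquid. For any vectors $\mathbf b$ and $\mathbf c$, define

$$\mathbf b^\perp=\mathbf b-\frac{\mathbf a\cdot\mathbf b}{\bar\rho}\,\bar{\mathbf n},\qquad\langle\mathbf b,\mathbf c\rangle=\mathbf b^\perp\cdot\mathsf L^{+}\mathbf c^\perp,$$

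where $\mathsf L^+$ is the pseudoinverse. The flux relation gives $w=V(1-\rho_l/\bar\rho)$ and $\mathsf L\mathbf m_z=V\mathbf c^\perp$. Together with the momentum balance, this implies

$$\mathbf b\cdot\mathbf m_z=V\langle\mathbf b,\mathbf c\rangle+\frac{\mathbf a\cdot\mathbf b}{\bar\rho}(\mu w_z)_z.\tag{6.3}$$

In the gas (subscript $g$), $\mathbf m$ is quasi-steady and hence harmonic, and the viscous term is negligible. Thus $\mathbf m_z=-|\nabla|\mathbf m$, where $|\nabla|$ is the square root of minus the horizontal Laplacian. Just above the interface,

$$\mathbf b\cdot\mathbf m=-|\nabla|^{-1}\big(\langle\mathbf b,\mathbf c\rangle_gV\big).$$

For $\mathbf b=(0,\dots,0,1)$, this would be a temperature of order $\ell V$, whereas conduction through the film limits it to $O(hV)$. Hence $\langle\mathbf b,\mathbf c\rangle_g=0$ at leading order, which fixes the last entry of $\mathbf c$.

Now integrate (6.3) across the film with $\mathbf b=\mathbf c$. At the wall, the temperature departure vanishes, so $\mathbf c\cdot\mathbf m=-P$ by the Gibbs–Duhem relation. The result is

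$$h_t+\nabla\cdot(Q\nabla P)=V,\qquad\Big[R(h)+\mathcal D\,|\nabla|^{-1}\Big]V=P,\tag{6.4}$$

where

$$\mathcal D=\langle\mathbf c,\mathbf c\rangle_g,\qquad R(h)=\int_{-h}^{\xi_0}\Big[\frac{\rho_l^2\mu\,\bar\rho'^{\,2}}{\bar\rho^4}+\langle\mathbf c,\mathbf c\rangle\Big]d\xi.$$

Here, $\xi_0$ is any level just above the interface. Moving it changes $R$ by $O(\mathcal D)$, which is negligible next to $\mathcal D|\nabla|^{-1}\sim\mathcal D\ell$.

The coefficient $\mathcal D$ vanishes only if the liquid and gas have the same composition. For a pure fluid, $\langle\mathbf c,\mathbf c\rangle=\tau\rho_l^2S^2/\kappa$, and (6.1) is recovered. For $\mathcal D>0$, phase change on scales $\ell\gg R/\mathcal D$ is nonlocal and limited by diffusion, as in the sharp-interface theory of Ref. 10.

## VII. Concluding remarks

The three regimes of Ref. 3 are limits of one equation, once the first of them is corrected. Two comments should be added.

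(1) Theorem 1 retains inertia, sound, and heat transport, and allows arbitrary transport coefficients. Its limit depends on neither $\alpha$ nor $c_V$. The conditions above the film are consequences of the governing equations, so no choice of matching conditions is involved.

(2) The proof covers two-dimensional films at a fixed temperature, whose thickness differs from $h_{pf}$ by a bounded amount. For $\rho_v\to0$, for very thick films, in three dimensions, and for mixtures, the reduction remains asymptotic. A proof in the first case would need estimates that are uniform as the vapor density vanishes. In the second and third, the total excess energy is no longer small.

## Data availability

No data were generated in this work.

## Appendix A: Smoothness, and estimates (5.5)–(5.6)

*The density profile.* Suppose that $|r|\le d$. Then $\rho_z=r-g(\rho)$ is negative wherever $\rho=\rho_*$, so each vertical line crosses this level exactly once.

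Regard $\rho_z=r-g(\rho)$ as an ordinary differential equation started at $z=h$. The state $\rho_v$ is attracting as $z$ increases, and $\rho_l$ is attracting as $z$ decreases. Hence $|\delta|\le Cd$, and $\rho$ stays in a compact subset of $(0,1)$. Moreover, $\delta_z+[g'(\bar\rho)+O(d)]\delta=r$, with $\delta=0$ at $z=h$. It follows that

$$|\delta(z)|\le C\int_0^\infty e^{-c|z-z'|}|r(z')|\,dz'.\tag{A1}$$

*Parabolicity.* The following theorem of Solonnikov [14] will be used. Consider a linear system in a half-space, with smooth bounded coefficients, that is uniformly parabolic in his weighted sense and whose boundary conditions satisfy the complementing condition. For compatible data, it is uniquely solvable in the parabolic Hölder and Sobolev scales, and the norm of the solution is bounded by the corresponding norms of the data. The same bounds hold locally, if one adds the maximum (respectively, $L^2$) norm of the solution on a larger cylinder.

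Give $\partial_t$ weight 2, the unknowns $(\rho,\mathbf v,T)$ weights $(3,2,2)$, and Eqs. (2.1), (2.2), (2.6) weights $(-1,0,0)$. The principal part, with frozen coefficients, is

$$\tilde\rho_t+\rho\nabla\cdot\tilde{\mathbf v}=0,\qquad\alpha\rho\tilde{\mathbf v}_t=\nabla\cdot\tilde{\boldsymbol\Pi}+\rho\nabla\nabla^2\tilde\rho,\qquad c_V\rho\tilde T_t=\kappa\nabla^2\tilde T.$$

For growth rate $\gamma$ and wavenumber $q$, its determinant is

$$(\alpha\rho\gamma+\mu_sq^2)\,(\alpha\rho\gamma^2+\mu q^2\gamma+\rho^2q^4)\,(c_V\rho\gamma+\kappa q^2).$$

All roots satisfy $\operatorname{Re}\gamma\le-cq^2$, so the system is parabolic.

To verify the complementing condition, consider a solution proportional to $e^{\gamma t+iqx}$, with $\operatorname{Re}\gamma\ge0$ and $(\gamma,q)\ne0$, that vanishes at the wall and decays as $z\to\infty$. It satisfies

$$\operatorname{Re}\gamma\int\big(\alpha\rho|\tilde{\mathbf v}|^2+|\nabla\tilde\rho|^2\big)dz+\int\tilde{\boldsymbol\Pi}:\nabla\tilde{\mathbf v}^*\,dz=0.$$

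Thus $\tilde{\mathbf v}=0$, whence $\nabla^2\tilde\rho=0$ and $\tilde\rho=0$. Similarly, $\tilde T=0$, as required.

The data (5.1) are compatible to all orders, since they coincide with a steady solution for $z\le1$. The principal coefficients depend only on $(\rho,T)$, and the remaining terms contain at most first derivatives. The usual contraction argument therefore gives a smooth solution for a time independent of $\varepsilon$.

Under (5.4), $\rho$ is bounded in $C^4$ and $(\mathbf v,T)$ in $C^3$, and the equations bound their time derivatives. The local Hölder estimates, which gain one derivative at each application, then bound all derivatives uniformly in $\varepsilon$ and $t$. In particular, the solution can be continued.

The difference $\mathcal U$ between the solution and the precursor film satisfies a homogeneous linear system with the same principal part and uniformly smooth coefficients. Its initial value belongs to every Sobolev space $H^n$, so $\mathcal U$ does too. This justifies the integrations by parts below.

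*The free energy.* Multiply (2.1), (2.5), and (2.6) by $M$, $\mathbf v$, and $\theta/T$, respectively. Adding, integrating, and using (3.2), one obtains

$$\frac{d\mathcal F}{dt}=-\tau\iint\Big(\frac{\boldsymbol\Pi:\nabla\mathbf v}{T}+\frac{\kappa|\nabla\theta|^2}{T^2}\Big)dx\,dz,\tag{A2}$$

$$\mathcal F=\iint\Big[\frac{\alpha\rho|\mathbf v|^2+r^2+\rho_x^2}{2}+c_V\rho\Big(\theta-\tau\ln\frac T\tau\Big)\Big]dx\,dz.$$

Initially, $r=-\zeta'\eta\bar\rho'$ and $\rho_x=-\varepsilon\zeta\eta'\bar\rho'$. Both are $O(\varepsilon)$, are localized in $z$, and vanish outside an interval of length $O(1/\varepsilon)$. Hence $\mathcal F(0)\le C\varepsilon$.

It follows that the spatial $L^2$ norms of $\mathbf v$, $\theta$, $r$, and $\rho_x$ are $O(\varepsilon^{1/2})$ at all times. By Korn's inequality, $\|\nabla\mathbf v\|$ and $\|\nabla\theta\|$ are also $O(\varepsilon^{1/2})$. By (A1), so is the spatial $L^2$ norm of $\delta$, both over the half-plane and on each horizontal line.

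Equation (3.4) now bounds the spatial $L^2$ norms of $h-h_{pf}$ and $\mathcal U$ by $C\varepsilon^{-1/2}$. The local Sobolev estimates give

$$\|\mathcal U\|_{H^n}\le C_n\varepsilon^{-2}\quad\text{for every }n,\tag{A3}$$

both at a fixed time and over space and $I$.

*Interpolation.* The power of $\varepsilon$ in (A3) does not depend on $n$. Taking $n$ large in

$$\|F\|_{H^j}\le C\|F\|_{L^2}^{1-j/n}\|F\|_{H^n}^{j/n},$$

one sees that an $L^2$ bound $\preceq\varepsilon^a$ passes to all derivatives, and hence to traces and maxima. (A very short interval $I$ is first enlarged to length $c$.)

This proves (5.5) for $\mathbf v$, $\theta$, $r$, and $\rho_x$. The bounds for $M$, $\delta$, and $\delta_z$ follow from (3.2), (A1), and the equation for $\delta$. Those for $h_x$ and $h_{xx}$ follow by differentiating $\rho(x,h,t)=\rho_*$.

Poincaré's inequality gives the bounds on the strip in (5.6). Next, a function vanishing at the wall satisfies

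$$\sup|F|\le C_\gamma\|\nabla F\|_{L^2}^{1-\gamma}\|F\|_{H^2}^{\gamma}$$

for any small $\gamma>0$, as follows from odd reflection and the Fourier transform. Thus

$$\int_I\sup_{x,z}\big(|\mathbf v|^2+\theta^2\big)\,dt\preceq\varepsilon.\tag{A4}$$

Write $\nabla\rho=(\rho_x,\delta_z)+(0,\bar\rho')$. Apply (A4) and (5.5) to the first part. For the second, use $|\bar\rho'|\le C\Lambda/z$ and Hardy's inequality. This gives

$$\big\|(|\mathbf v|+|\theta|)\nabla\rho\big\|\preceq\varepsilon^{1/2}.\tag{A5}$$

The bound on $\rho_t$ follows from (2.1), and that on $h_t=-(\rho_t/\rho_z)_{z=h}$ by interpolation. This completes the proof of (5.6).

## Appendix B: Estimates (5.7)

*The chemical potential.* Write (2.5) as $\rho\nabla M+\alpha(\rho\mathbf v)_t=\mathbf F$. By (5.6) and (A5), $\|\mathbf F\|\preceq\varepsilon^{1/2}$. Multiply by $\nabla M$, integrate, and use (2.1):

$$\iiint\rho|\nabla M|^2=\iiint\big(\mathbf F\cdot\nabla M+\alpha\rho_tM_t\big)-\alpha\Big[\iint\rho\mathbf v\cdot\nabla M\Big]_{\partial I}.$$

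Since $M_t=\omega''\rho_t-\nabla^2\rho_t$, both terms containing $\alpha$ are $\preceq\varepsilon$. Hence $\|\nabla M\|\preceq\varepsilon^{1/2}$. Estimate (5.5) gives $\|M\|\preceq\varepsilon^{-1/2}$, so

$$\|M\|_z^2\le2\|M\|\,\|M_z\|\preceq1.$$

*The wall.* For $m=k$ or $m=k_v$, the definition of $M$ can be rewritten as

$$(m^2-\nabla^2)\delta=F_m\equiv M+\partial_x^2\bar\rho(z-h)-\big[\omega'(\rho)-\omega'(\bar\rho)-m^2\delta\big].\tag{B1}$$

The quantities $|\bar\rho'|$, $|\bar\rho''|$, and $|\omega''(\bar\rho)-k^2|$ are at most $C\min(1,\varepsilon e^{kz})$. Also, $\|\delta\|_z$, $\|h_x\|$, and $\|h_{xx}\|$ are $\preceq\varepsilon^{-1/2}$, and $\|\delta^2\|_z\preceq1$. Therefore

$$\|F_k\|_z\preceq1+\varepsilon^{-1/2}\min(1,\varepsilon e^{kz}),\qquad\int_0^\infty e^{-kz}\|F_k\|_z\,dz\preceq1.$$

Take the Fourier transform of (B1) in $x$, and put $k_q=(k^2+q^2)^{1/2}$. Then

$$\big(\hat\delta_z+k_q\hat\delta\big)_{z=0}=\int_0^\infty e^{-k_qz}\hat F_k\,dz.$$

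Since $0\le k_q-k\le|q|$ and $\delta_x|_{z=0}=O(\varepsilon h_x)$, it follows that $\|\delta_z+k\delta\|_0\preceq1$. At the wall, $r=\delta_z-[k+O(\varepsilon)]\delta$. Together with (3.4), this gives the second estimate in (5.7).

*The top of the strip.* The Dirichlet Green's function of (B1) with $m=k_v$ gives

$$\|\delta\|_Z+\|\nabla\delta\|_Z\le C\int_0^\infty e^{-k_v|z-Z|}\|F_{k_v}\|_z\,dz+Ce^{-k_vZ/2}\|\delta\|_0.$$

For $z\ge Z/2$, the difference $\bar\rho-\rho_v$ is smaller than any power of $\varepsilon$, so $\|F_{k_v}\|_z\preceq1$. For $z<Z/2$, one has $\|F_{k_v}\|_z\preceq\varepsilon^{-1/2}$, while the weight is smaller than any power of $\varepsilon$. This proves the last two estimates in (5.7).

## Appendix C: Conditions (5.9)

Let $y=z-Z>0$. In this region, the density of the precursor film differs from $\rho_v$ by less than any power of $\varepsilon$, and the difference decays exponentially in $y$. The steady stress of the precursor film is divergence-free and exerts no force on horizontal lines, and its entropy density is time-independent. Once these are subtracted from the balances below, the difference appears only as a negligible factor in integrable terms. With this understood, $\rho-\rho_v$ and $\nabla\rho$ obey (5.5) for $y>0$.

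*The heat flux.* With $\tilde s=s-s(\rho_v,\tau)$, Eq. (2.3) reads

$$(\rho\tilde s)_t+\nabla\cdot\Big(\rho\tilde s\mathbf v-\frac{\kappa\nabla\theta}{T}\Big)=\frac{\boldsymbol\Pi:\nabla\mathbf v}{T}+\frac{\kappa|\nabla\theta|^2}{T^2}.$$

Given a slow $\varphi(x,t)$, multiply this equation by $\Phi=\varphi e^{-\varepsilon y}$ and integrate by parts over $y>0$ and $t\in I$. One has

$$\sup_t\|\Phi(t)\|_{L^2}\preceq\varepsilon^{-1},\qquad\|\nabla\Phi\|\preceq\varepsilon^{-1},\qquad\|\Phi_t\|\preceq1.$$

Also, $[\![\tilde s]\!]\preceq\varepsilon^{1/2}$, and the flux in parentheses has norm $\preceq\varepsilon^{1/2}$, by (A4) and (5.6). The integral of the right-hand side is $O(\varepsilon)$, by (A2).

All interior terms and those at the ends of $I$ are thus $\preceq\varepsilon^{-1/2}$, and so is the boundary term at $y=0$. In that term, $\tilde sw$ and $\theta\theta_z$ are of type (a). Hence $(\kappa\theta_z)_{z=Z}\simeq0$.

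*The normal stress.* Write (2.5) in conservation form,

$$\alpha(\rho\mathbf v)_t+\nabla\cdot\big(\alpha\rho\mathbf v\mathbf v+\nabla\rho\nabla\rho-\boldsymbol\Pi\big)+\nabla\tilde p=0,\tag{C1}$$

where $\tilde p=\rho M+\lambda\theta-\omega-\frac12|\nabla\rho|^2$. Given $\varphi$ of the form (5.8), define a vector field $\mathbf U$ by its Fourier transform in $x$,

$$\hat{\mathbf U}=\hat\varphi\,\big(-iqy,\ 1+|q|y\big)\,e^{-(|q|+\varepsilon^2)y}.$$

It equals $(0,\varphi)$ at $y=0$, and $\nabla\cdot\mathbf U$ is $-\varepsilon^2$ times its vertical component. At a fixed time,

$$\iint|\mathbf U|^2\le C\int\frac{|\hat\varphi|^2\,dq}{|q|+\varepsilon^2}\le C\big(\Lambda\|\varphi\|_{L^1}^2+\|\varphi\|_{L^2}^2\big),$$

$$\iint|\nabla\mathbf U|^2\le C\int(|q|+\varepsilon^2)|\hat\varphi|^2dq,\qquad|\nabla\mathbf U|\le C\int(|q|+\varepsilon^2)|\hat\varphi|\,dq.$$

The first inequality also applies to $\mathbf U_t$, with $\|\varphi_t\|_{L^1}\le\|\chi\|_{L^2}\|\psi_t\|_{L^2}$. Conditions (5.8) therefore yield

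$$\sup_t\|\mathbf U(t)\|_{L^2},\ \|\nabla\mathbf U\|\preceq\varepsilon^{-1},\qquad\|\mathbf U_t\|,\ \|\nabla\cdot\mathbf U\|\preceq1,\qquad|\nabla\mathbf U|\preceq\varepsilon.$$

Multiply (C1) by $\mathbf U$ and integrate by parts over $y>0$ and $t\in I$. By (5.5), the norms $\|\mathbf v\|$, $\|\nabla\rho\|$, and $\|\tilde p\|$ over this region are $\preceq\varepsilon^{-1/2}$, while $\|\boldsymbol\Pi\|\preceq\varepsilon^{1/2}$. The time-derivative, pressure, and viscous terms are thus $\preceq\varepsilon^{-1/2}$, and the quadratic terms are $\preceq1$. What remains is

$$\Big|\int_I\!\int\varphi\,\big(\tilde p+\rho_z^2+\alpha\rho w^2-\Pi_{zz}\big)_{z=Z}\,dx\,dt\Big|\preceq\varepsilon^{-1/2}.$$

The expression in parentheses differs from $\Sigma$ by terms of type (d), which proves the second relation in (5.9).

## References

1. D. M. Anderson, G. B. McFadden, and A. A. Wheeler, "Diffuse-interface methods in fluid mechanics," Annu. Rev. Fluid Mech. **30**, 139 (1998).
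2. L. M. Pismen and Y. Pomeau, "Disjoining potential and spreading of thin liquid layers in the diffuse-interface model coupled to hydrodynamics," Phys. Rev. E **62**, 2480 (2000).
3. E. S. Benilov, "The dynamics of liquid films, as described by the diffuse-interface model," arXiv:2007.03351 (2020).
4. E. S. Benilov, "Dynamics of a drop floating in vapor of the same fluid," arXiv:2109.01459 (2021).
5. E. S. Benilov, "Nonisothermal evaporation," arXiv:2302.12348 (2023).
6. E. S. Benilov, "The multicomponent diffuse-interface model and its application to water/air interfaces," arXiv:2208.06225 (2022).
7. K. S. Glavatskiy and D. Bedeaux, "Integral relations for the surface transfer coefficients," arXiv:0907.4591 (2009).
8. J. P. Burelbach, S. G. Bankoff, and S. H. Davis, "Nonlinear stability of evaporating/condensing liquid films," J. Fluid Mech. **195**, 463 (1988).
9. V. S. Ajaev, "Spreading of thin volatile liquid droplets on uniformly heated surfaces," J. Fluid Mech. **528**, 279 (2005).
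10. E. Sultan, A. Boudaoud, and M. Ben Amar, "Evaporation of a thin film: diffusion of the vapour and Marangoni instabilities," J. Fluid Mech. **543**, 183 (2005).
11. M. Kotschote, "Strong solutions for a compressible fluid model of Korteweg type," Ann. Inst. H. Poincaré C **25**, 679 (2008); "Existence and time-asymptotics of global strong solutions to dynamic Korteweg models," Indiana Univ. Math. J. **63**, 21 (2014).
12. E. B. Bogomol'nyi, "The stability of classical solutions," Sov. J. Nucl. Phys. **24**, 449 (1976).
13. E. S. Benilov, "Can a liquid drop on a substrate be in equilibrium with saturated vapor?" arXiv:2106.14221 (2021).
14. V. A. Solonnikov, "On boundary value problems for linear parabolic systems of differential equations of general form," Proc. Steklov Inst. Math. **83**, 1 (1965).
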